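# Targeting engineering synchronization without a model: an optimal linear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear coupling is constructed that steers a response system to a prescribed relation $y=\phi(x)$ with an analytic chaotic driver, without using the vector field of either system. For a fixed gain $k$ the residual error is at most $\exp[-(1+o(1))\sqrt{\pi\rho k}\,]$, where $\rho$ is the half-width of the strip of complex time in which the motion is analytic. If the gain grows like $t^2$, the error tends to zero exponentially. Under white channel noise of intensity $D$, the mean square error per component is at most $(1+o(1))D\ln^2(1/D)/(4\pi\rho)$. In the worst case no causal coupling improves this constant, even a nonlinear one that knows the model. When gain is measured by noise amplification, the exponent $\sqrt{\pi\rho k}$ and the growth $t^2$ are also optimal among linear couplings. Lorenz and Sprott oscillators serve as examples.

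PACS Nos.: 05.45.Xt, 05.45.Gg

## 1. Introduction

Nearby orbits of a chaotic system separate quickly, yet two such systems can move in step when they are coupled [1]. Besides complete synchronization (CS), coupled oscillators show antisynchronization (AS), mixed synchronization (MS) and generalized synchronization (GS) [2]. In GS the response is a function of the driver.

In engineering synchronization this function is chosen first and the coupling is designed to produce it [3]. Bhowmick and Ghosh [4] gave a design for an arbitrary target $y=\phi(x)$, which covers MS, linear and nonlinear GS, and fixed points. Their controller adds a linear feedback to an active term that cancels both vector fields, and it converges globally and exponentially. The active term requires the exact model, including the parameter mismatch. Any modelling error enters the error equation as a persistent forcing. Later unified schemes [5] and nonlinear internal models [6] also use the model, and the robustness of internal models has known limits [7].

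The model can be dispensed with in several ways. Sliding-mode and integral-of-sign controllers track exactly, using non-Lipschitz feedback [8,9]. Proportional and funnel feedback [10] leave an error of the order of the inverse gain, so exponential accuracy costs exponential gain. Linear disturbance observers of fixed order [11] leave a power of the inverse gain. Recent model-free and data-driven designs include [12–14]. In white noise of intensity $D$, the best on-line mean square error for signals of finite smoothness is a power $D^\nu$ with $\nu<1$ [15].

This leads us to ask: "how accurately can a synchronization state be targeted when the flows are unknown, and which coupling attains that accuracy?"

We answer this for drivers that are analytic in time, a class that includes every bounded orbit of a polynomial oscillator. One explicit family of linear filters, fed only with the synchronization error, gives a root-exponentially small error at fixed gain (Theorem 1). Raising the gain like $t^2$ recovers the exact exponential convergence of [4], with no knowledge of either system (Theorem 2). In noise the same filters are asymptotically optimal among all causal couplings, including the constant (Theorems 3 and 4). The gains in Theorems 1 and 2 are optimal as well (Theorem 5). The upper bounds are global for Lipschitz responses, and polynomial responses are treated in Sec. 5.

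Several ingredients come from earlier work. The loop has the disturbance observer structure [11], and the shape of the filter is suggested by Bode's integral [16]. Raising a filter's order to beat every power law is familiar from sigma-delta quantization [17]. The noise constant is the one given by the Yovits–Jackson formula [18] for a Gaussian signal of spectrum $e^{-2\rho|\omega|}$. It also matches the entropy per unit time of analytic functions [19], through the relation between minimax filtering and capacity [20,21]. Non-causal estimation of analytic signals is treated in [22]. The new parts are the explicit finite-order coupling, its analysis in closed loop with an unknown nonlinear response, exact targeting with polynomial gain, and the matching lower bounds with deterministic chaotic drivers.

The paper is arranged as follows. Sec. 2 defines the coupling and derives its basic estimates. Sec. 3 treats targeting without noise. Sec. 4 treats a noisy channel and proves optimality. Sec. 5 applies the results to Lorenz and Sprott oscillators, and Sec. 6 concludes.

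## 2. General theory of coupling

### 2.1. Design of the controller

Let the driver and the response be
$$\dot x=f(x),\qquad \dot y=g(y)+U,\qquad x\in\mathbb R^n,\ y\in\mathbb R^m. \tag{1}$$
The two systems may differ in parameters, form and dimension. Write $r(t)=\phi(x(t))$ for the target signal and $e=y-r$ for the error. Then
$$\dot e=\xi+U,\qquad \xi=d+\Delta,\qquad d=g(r)-\dot r,\qquad \Delta=g(r+e)-g(r). \tag{2}$$
The controller of [4] cancels $\xi$ by computing it from the model. Here $\xi$ is unknown, and we assume only the following.

**(A1)** The function $d$ extends holomorphically to a neighbourhood of the half-strip $\operatorname{Re}t\ge0$, $|\operatorname{Im}t|\le\rho$, and $|d|\le M$ on this half-strip.

**(A2)** The field $g$ is globally Lipschitz with constant $L$.

Condition (A1) holds for some $\rho$ and $M$ whenever $f,g,\phi$ are real analytic and the driver orbit is bounded. Indeed, by Cauchy's existence theorem and compactness, the solution extends to a disc of fixed radius around every $t\ge0$ and stays in a small complex neighbourhood of the orbit.

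We may assume $\rho\le1$. If $\rho$ is known we take it as the unit of time, so that $\rho=1$. This change of unit multiplies $M$, $L$ and the gain by $\rho$, and divides the noise intensity by $\rho$. Unless stated otherwise, $C$ denotes a constant that depends only on $\rho$.

For an integer $\ell\ge2$ define the real rational function
$$H(s)=\frac{s}{s+2}\,\Pi(s),\qquad \Pi(s)=\prod_{|j|<\ell^2}\frac{s+1-ij/\ell}{s+1+\beta_j-ij/\ell},\qquad \beta_j=\frac1\pi\Big(1-\frac{|j|}{\ell^2}\Big). \tag{3}$$
All its poles lie in $\operatorname{Re}s<-1$. Each factor has modulus at most one in $\operatorname{Re}s\ge-1$, so
$$|H(s)|\le1\qquad(\operatorname{Re}s\ge-1). \tag{4}$$
Since $\sum_j\beta_j=\ell^2/\pi$, we have $H(s)=1-\kappa/s+O(s^{-2})$ with $\kappa=2+\ell^2/\pi\le\ell^2$.

The motivation for (3) is as follows. To push a spectrum $e^{-|\omega|}$ down to the level $e^{-\ell}$, the attenuation $-\ln|H(i\omega)|$ must cover a triangle of area $\ell^2$. Bode's integral equates the total attenuation to $\pi\kappa$, so (3) wastes almost none of it.

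Let $1-H(s)=c^T(s-A)^{-1}b$ be a real minimal realization. It has order $2\ell^2$, and $c^Tb=\kappa$. In each component we choose the coupling
$$U=-ke-c^Tz,\qquad \dot z=Az+Ab\,e-bU,\qquad z(0)=0, \tag{5}$$
with gain
$$k=\ell+\kappa=\ell^2/\pi+\ell+2 .$$
With $v=z+be$, Eqs. (2) and (5) become
$$\dot v=Av+b\xi,\qquad \dot e+\ell e=\xi-c^Tv,\qquad v(0)=be(0). \tag{6}$$
Let $p$ be the impulse response of $P(s)=H(s)/(s+\ell)$. Solving (6) by the Laplace transform gives
$$e(t)=p(t)e(0)+(p*d)(t)+(p*\Delta)(t), \tag{7}$$
where $d$ and $\Delta$ are set to zero for negative times.

### 2.2. Estimates for the filter

*Attenuation.* Let $|\omega|\le\ell$ and put $F_\sigma(\nu)=(1+\sigma)/[(1+\sigma)^2+(\omega-\nu)^2]$. From (3),
$$-\ln|\Pi(i\omega)|=\sum_j\int_0^{\beta_j}F_\sigma(j/\ell)\,d\sigma=\int_0^{1/\pi}\sum_{|j|/\ell<w}F_\sigma(j/\ell)\,d\sigma,\qquad w=\ell(1-\pi\sigma).$$
An interval of length $a$ contains at least $\ell a-1$ points $j/\ell$. Apply this to the superlevel sets of the unimodal function $F_\sigma\le1$. For $w>|\omega|$ the inner sum is then at least
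$$\ell\int_{-w}^wF_\sigma\,d\nu-1\ \ge\ 2\ell\arctan\frac{w-|\omega|}{2}-1 .$$
Since $(2/\pi)\arctan(a/2)\ge1-\min(1,2/a)$, we obtain
$$-\ln|\Pi(i\omega)|\ge\frac2\pi\int_0^{\ell-|\omega|}\arctan\frac a2\,da-\frac1\pi\ \ge\ \ell-|\omega|-2-2\ln\frac\ell2-\frac1\pi .$$
Hence
$$|\Pi(i\omega)|\le3\ell^2e^{|\omega|-\ell}\qquad(|\omega|\le\ell). \tag{8}$$
Logarithmic differentiation of (3) also gives $|\Pi'(i\omega)|\le(\ell^2/\pi)|\Pi(i\omega)|$ for all real $\omega$.

*Impulse response.* Plancherel's theorem on the line $\operatorname{Re}s=-1$, together with (4) and the Cauchy–Schwarz inequality, gives
$$\int_0^\infty e^{2t}p^2\,dt\le\frac1{2(\ell-1)}\le\frac1\ell,\qquad \int_0^\infty e^{t/2}|p|\,dt\le\ell^{-1/2}. \tag{9}$$
On the same line $|1-H|\le2$. For $|\omega|\ge2\ell$, summing the deviations of the factors from one gives $|1-H|\le2\kappa/|\omega|$. Invert $P=(s+\ell)^{-1}-(1-H)/(s+\ell)$ along this line and split the integral at $|\omega|=\ell^2$. This yields
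$$|p(t)|\le C(\ln\ell)\,e^{-t}. \tag{10}$$

*Response to analytic forcing.* Apply Cauchy's formula on the half-strip of (A1) with the kernel $(\pi/2\rho)/\sinh[\pi(\zeta-t)/2\rho]$. The two horizontal sides contribute $d_1=K*\bar d$, where
$$K(t)=\frac1{2\rho}\operatorname{sech}\frac{\pi t}{2\rho},\qquad \bar d(t)=\tfrac12\big[d(t+i\rho)+d(t-i\rho)\big]\mathbf 1_{t>0}.$$
Here $|\bar d|\le M$, $\int K=1$ and $\hat K(\omega)=\operatorname{sech}\rho\omega$.

Put $d_2=d-d_1$ on the whole real line. For $t>0$ it is the contribution of the vertical side, so $|d_2|\le\min\{2M,\ M/[2\sinh(\pi t/2\rho)]\}$. For $t<0$ we have $|d_2|=|d_1|\le M\int_{|t|}^\infty K$. Thus $|d_2(t)|\le3Me^{-\pi|t|/2}$ for all $t$. Since $\pi/2>1$, Cauchy–Schwarz and (9) give $|p*d_2|\le CMe^{-t}$.

Next, $|p*d_1|\le M\|u\|_1$ with $u=p*K$. We have $\hat u(\omega)=R(i\omega)\Pi(i\omega)\operatorname{sech}\rho\omega$, where $R=s/[(s+2)(s+\ell)]$. On the imaginary axis $|R|,|R'|\le1/\ell$. Using (8) for $|\omega|\le\ell$ and $|\Pi|\le1$ otherwise, we find
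$$|\hat u|,\ |\hat u'|\le6\ell^3e^{-\rho\max(\ell,|\omega|)} .$$
Consequently
$$\|u\|_1^2\le\pi\int(1+t^2)u^2\,dt=\frac12\int\big(|\hat u|^2+|\hat u'|^2\big)\,d\omega\le36\,\ell^6(2\ell+1/\rho)\,e^{-2\rho\ell}.$$
Adding the two parts gives
$$|(p*d)(t)|\le CM\big(\ell^4e^{-\rho\ell}+e^{-t}\big). \tag{11}$$

## 3. Targeting Engineering Synchronization without a Model

### 3.1. Targeting with a Fixed Gain

Assume (A1), (A2) and $\ell\ge4L^2$. By (10) and (11), the first two terms of (7) are together bounded by
$$E(t)=C\big(|e(0)|\ln\ell+M\big)e^{-t/2}+CM\ell^4e^{-\rho\ell}.$$
By (9), $L\,(|p|*E)\le L\ell^{-1/2}E\le E/2$. Since $|\Delta|\le L|e|$, the ratio $S=\sup_{\tau\le t}|e(\tau)|/E(\tau)$ satisfies $S\le1+S/2$. Hence $|e|\le2E$.

If $d$ is constant, then $P(0)=0$ gives $p*d=-d\int_t^\infty p=O(Me^{-t})$. The constant term of $E$ can then be omitted. We have proved the following.

**Theorem 1.** *Under (A1) and (A2), the coupling (5) with $\ell\ge\max(2,4L^2)$ gives, for every initial state,*
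$$|e(t)|\le C\big(|e(0)|\ln\ell+M\big)e^{-t/2}+CM\ell^4e^{-\rho\ell}. \tag{12}$$
*For a constant target the last term is absent.*

Now take $\rho$ as the unit of time. Then $\ell=\sqrt{\pi k}+O(1)$, and in the original units
$$\limsup_{t\to\infty}|e(t)|\le C\rho M(\rho k)^2e^{-\sqrt{\pi\rho k}}, \tag{13}$$
with an absolute constant $C$. For comparison, the diffusive coupling $U=-ke$ leaves an error of order $M/k$.

### 3.2. Targeting Exact Synchronization

To remove the residual error we raise $\ell$ in stages. Fix any integer $\ell_0\ge2$ and set
$$\ell_j=2^j\ell_0,\qquad T_j=\ell_j-\ell_0\quad(j\ge0),\qquad T_{-1}=0.$$
Filter $j$ is the equation for $z$ in (5) with $\ell=\ell_j$. It starts from zero at time $T_{j-1}$ and is driven by $e$ and by the input $U$ actually applied. During stage $j$, that is for $T_j\le t<T_{j+1}$, we use
$$U=-k_je-c_j^Tz_j. \tag{14}$$
Only two filters run at any time. Since $\ell_j\le t+\ell_0$ during stage $j$, the gain and the number of filter states are $O(t^2)$.

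The first equation of (6) holds for filter $j$ whatever $U$ is. Therefore
$$\tilde e_j(t)=p_j(t-T_{j-1})\,e(T_{j-1})+\int_{T_{j-1}}^tp_j(t-\tau)\,\xi(\tau)\,d\tau$$
solves the second equation of (6) for $t\ge T_{j-1}$. The error solves the same equation during stage $j$, so in that stage
$$e(t)=\tilde e_j(t)+e^{-\ell_j(t-T_j)}\big[e(T_j)-\tilde e_j(T_j)\big]. \tag{15}$$

Put $\mu=\rho/8$ and $S_j=\sup_{t\le T_{j+1}}e^{\mu t}|e(t)|$. During stage $j\ge1$ we have $t-T_{j-1}\ge\ell_j/2$ and $t\le2\ell_j$. Apply (9), (10) and (11), the last to $d(T_{j-1}+\cdot)$. This gives
$$e^{\mu t}|\tilde e_j(t)|\le C(\ln\ell_j)e^{-\ell_j/4}S_{j-1}+CM\ell_j^4e^{-\rho\ell_j/4}+L\ell_j^{-1/2}S_j .$$
Then (15) yields
$$S_j\le S_{j-1}+\delta_jS_j+CM\ell_j^4e^{-\rho\ell_j/4},\qquad \delta_j=2L\ell_j^{-1/2}+C(\ln\ell_j)e^{-\ell_j/4}. \tag{16}$$
Both $\delta_j$ and the last term are summable. Gronwall's inequality bounds $S_j$ over the finitely many stages with $\delta_j>1/2$. After those stages, (16) shows that $S_j$ stays bounded.

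If $\ell_0\ge C(1+L^2)$, then $\sum_{j\ge1}\delta_j\le1/2$. Summing (16) and bounding $S_0$ by (12) then gives $S_j\le C(|e(0)|\ln\ell_0+M)$ for all $j$. This proves the next result.

**Theorem 2.** *Under (A1) and (A2), the linear coupling (14), whose gain is $O(t^2)$, gives*
$$|e(t)|\le C'\big(|e(0)|+M\big)e^{-\rho t/8} \tag{17}$$
*for every initial state. Here $C'$ depends only on $\rho$, $L$ and $\ell_0$. If $\ell_0\ge C(1+L^2)$, one may take $C'=C\ln\ell_0$.*

The single coupling (14) with $\ell_0=2$ therefore works for every system satisfying (A1) and (A2). It uses none of $f$, $g$, $\rho$, $M$, $L$ or the derivative of the target.

## 4. Targeting through a Noisy Channel

Suppose now that the response receives
$$dY=r\,dt+\sqrt D\,dW,$$
where $W$ is a standard Wiener process in $\mathbb R^m$. We take $\rho=1$ and write $\lambda=\frac12\ln(1/D)$. The symbol $o(1)$ refers to $D\to0$.

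### 4.1. Error of the Linear Coupling

In (5) we replace $e$ by its measured value $e-\sqrt D\,\dot W$. This adds the term $\sqrt D\int_0^t\theta(t-\tau)\,dW(\tau)$ to (7), where $\theta$ is the impulse response of $\Theta(s)=1-sP(s)$.

By (4), $|1-\Theta(i\omega)|\le1$, so $|\Theta|^2\le2\operatorname{Re}\Theta$ on the imaginary axis. Also $\theta(0+)=\lim_{s\to\infty}s\Theta(s)=k$. Fourier inversion for $\theta(|t|)$ at $t=0$ then gives
$$\int_0^\infty\theta^2\,dt\le\frac1\pi\int\operatorname{Re}\Theta(i\omega)\,d\omega=k. \tag{18}$$

Let $\sigma(t)=(\mathbb E|e(t)|^2)^{1/2}$. By Minkowski's inequality,
$$\sigma(t)\le\big(|p(t)e(0)+(p*d)(t)|^2+mDk\big)^{1/2}+L\,(|p|*\sigma)(t).$$
For $\ell\ge4L^2$, (9) shows that $\sigma$ is bounded. With (10) and (11) we then get
$$\limsup_{t\to\infty}\sigma^2\le(1-L\ell^{-1/2})^{-2}\big(CM^2\ell^8e^{-2\ell}+mDk\big).$$
Choose $\ell=\lceil\lambda+4\ln\lambda\rceil$. Then $\ell^8e^{-2\ell}=O(D)$ and $k=(1+o(1))\lambda^2/\pi$. In the original units we obtain the following.

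**Theorem 3.** *Under (A1) and (A2), the coupling (5) with this choice of $\ell$ satisfies*
$$\limsup_{t\to\infty}\mathbb E|e(t)|^2\le(1+o(1))\,\frac{mD\ln^2(1/D)}{4\pi\rho}, \tag{19}$$
*uniformly over all systems with given $\rho$, $M$ and $L$.*

### 4.2. A Limit for All Couplings

Call a coupling *causal* if $y(t)$ depends on the state of the driver only through the signal $Y$ received up to time $t$. It may be nonlinear, adaptive or randomized, and its designer may know $f$, $g$ and $\phi$.

Let $g$ be analytic near the origin with $g(0)=0$, and fix $M>0$ and $\rho_1>1$. In this subsection constants may depend on $g$, $M$, $m$ and $\rho_1$.

We use Duncan's theorem [20]. For a scalar signal $r$ that is independent of $W$ and has finite mean energy on $[0,T]$, it states that
$$\int_0^T\mathbb E\,(r-\hat r)^2\,dt=2D\,I(r;Y).$$
Here $\hat r(t)$ is the conditional mean given $Y$ up to time $t$, and $I$ is the mutual information on $[0,T]$.

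*The target signals.* Put
$$\chi(t)=\frac{e^{-t^2}}{t^2+\rho_1^2},\qquad h=\frac{\pi\rho_1}{\lambda},\qquad \psi_i(t)=c_0h\,\chi(t-ih)\quad(i\in\mathbb Z).$$
Up to a constant, $\hat\chi$ is the convolution of a Gaussian with $e^{-\rho_1|\omega|}$. Hence $\hat\chi(\omega)\ge c_1e^{-\rho_1|\omega|}$ for some $c_1>0$.

Let each component of $r$ be a sum $\sum_ia_i\psi_i$, with its own symbols $a_i$. All symbols are independent and uniform on the midpoints of $q\ge2$ equal cells of $[-1,1]$. Their variance $\sigma_a^2$ lies in $[1/4,1/3]$.

On the strip $|\operatorname{Im}t|\le1$ we have $|r|+|\dot r|\le Cc_0$, uniformly in $h\le1$. So (A1) holds for every choice of symbols if $c_0$ is a small constant independent of $D$.

*Reduction to a window.* Fix an interval $J=[t_1,t_2]\subset[0,\infty)$ of length $|J|\ge\lambda$, and fix one component. Consider the indices $i$ with $t_1+\sqrt\lambda\le ih\le t_2-\sqrt\lambda$. Their number is $N=(1+o(1))|J|/h$. Let $a$ be the vector of the corresponding symbols.

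We reveal all other symbols to the coupling, which can only lower the optimal error, and subtract their contribution from $Y$. The other components are independent of this one and do not help.

Let $G$ and $G_\infty$ be the Gram matrices of the $N$ remaining pulses on $[0,t_2]$ and on $\mathbb R$. Row sums show that $0\le G\le G_\infty\le C$. Gaussian decay and $e^{-2\lambda}=D$ give
$$\operatorname{tr}(G_\infty-G)\le\sum_i\int_{\mathbb R\setminus J}\psi_i^2\,dt\le CD. \tag{20}$$

*Information in the window.* The best linear estimate of $a$ from $Y$ has error covariance $\Gamma=(\sigma_a^{-2}+G/D)^{-1}\ge(4+C/D)^{-1}$. Choose $q$, depending on $D$ but not on $J$, so that $1/(3q^2)\le(4+C/D)^{-1}$.

Add to $a$ an independent vector $u$ that is uniform on $[-1/q,1/q]^N$. Then $a+u$ is uniform on $[-1,1]^N$ and determines $a$. It can be estimated from $Y$ with error covariance at most $2\Gamma$. Gaussian laws maximize entropy at given covariance, so
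$$I(a;Y)=I(a+u;Y)\ge N\ln2-\tfrac12\ln\det(4\pi e\,\Gamma)\ge\tfrac12\ln\det(1+G/D)-CN .$$
By concavity of $\ln\det$ and (20),
$$\ln\det(1+G/D)\ge\ln\det(1+G_\infty/D)-C\ge\ln\det(G_\infty/D)-C.$$

Let $v$ be a unit eigenvector of $G_\infty$ with eigenvalue $\gamma$, and put $V(\vartheta)=\sum_jv_je^{-\mathrm ij\vartheta}$. Plancherel's theorem, restricted to $|\omega|\le\pi/h$, gives
$$\gamma\ge\frac{c_0^2c_1^2h}{2\pi}\int_{-\pi}^{\pi}e^{-2\lambda|\vartheta|/\pi}\,|V(\vartheta)|^2\,d\vartheta .$$
Apply Jensen's inequality with the probability measure $|V|^2d\vartheta/2\pi$. Then sum over an orthonormal eigenbasis, for which $\sum|V|^2=N$. Since $2\lambda|\vartheta|/\pi$ has mean $\lambda$ and $\ln(1/D)=2\lambda$, we obtain
$$\ln\det(G_\infty/D)\ge N(\lambda-C\ln\lambda).$$

By Duncan's theorem, the optimal squared error integrated over $[0,t_2]$ is at least $DN(\lambda-C\ln\lambda)-CD$. By (20), the zero estimate already has integrated error at most $CD$ on $[0,t_1]$. The rest of the error therefore falls in $J$.

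We now sum over the components and let $\rho_1\downarrow1$ slowly enough as $D\to0$. For every causal coupling and every $J$ with $|J|\ge\lambda$,
$$\frac1{|J|}\int_J\mathbb E|e|^2\,dt\ge(1-o(1))\,\frac{mD\lambda^2}{\pi}. \tag{21}$$
The expectation is over both the noise and the symbols.

*A chaotic driver that produces these signals.* Let $F$ be a diffeomorphism of the sphere with a Smale horseshoe [23] conjugate to the full shift on $q^m$ symbols. Let $\mathbf a$ be a smooth map from the sphere to $[-1,1]^m$ that equals the corresponding symbol vector on each of the disjoint pieces of the horseshoe.

The driver is the suspension of $F$ with return time $h$, embedded in some $\mathbb R^n$. Its points are pairs $(\zeta,\tau)$, with $(\zeta,\tau+h)$ identified with $(F\zeta,\tau)$. Define
$$\phi(\zeta,\tau)=\sum_{i\in\mathbb Z}\mathbf a(F^i\zeta)\,\psi_i(\tau).$$
This function respects the identification. It is smooth, because derivatives of $F^i$ grow at most exponentially in $|i|$ while the pulses have Gaussian decay. Condition (A1) holds along every orbit. If $\zeta$ is drawn from the uniform Bernoulli measure on the horseshoe, then $r(t)=\phi(\zeta,t)$ has the law used above.

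Finally, project $y$ onto a ball containing all values of $r$. This does not increase the error, makes it bounded, and preserves causality. The reverse Fatou lemma, applied to (21) with $J=[0,T]$, then gives a single initial point $\zeta$ for which the bound holds in the upper limit. In the original units this reads as follows.

**Theorem 4.** *Let $g$ be analytic near the origin with $g(0)=0$, and fix $\rho,M>0$. For each small $D$ there are a smooth chaotic driver on a compact manifold and a smooth target $\phi$, satisfying (A1) along every orbit, with the following property. For every causal coupling, some initial state of the driver gives*
$$\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E|e|^2\,dt\ge(1-o(1))\,\frac{mD\ln^2(1/D)}{4\pi\rho}. \tag{22}$$

The choice $g=0$ satisfies (A2). Theorems 3 and 4 therefore determine the worst-case error over the class (A1)–(A2), constant included.

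### 4.3. Optimality of the Gain

Take $g=0$ and a causal linear coupling, possibly time dependent. The error is the noise-free error plus a centred Gaussian term that does not depend on the target. Write the mean square of this term as $mD\,B(t)$, and call $B(t)$ the *noise gain*.

For the coupling (5), Eq. (18) gives $B(t)\le k$. For the coupling (14), let $V_j=\sup_{t\le T_{j+1}}B(t)^{1/2}$. Equation (15) remains valid with the noise term added to $\tilde e_j$. With (10) and (18) it gives
$$V_j\le V_{j-1}+2\sqrt{k_j}+C(\ln\ell_j)e^{-\ell_j/2}V_{j-1}.$$
Thus $V_j=O(\ell_j)$, and $B(t)=O(t^2)$.

Conversely, suppose that $\limsup B(t)\le B$. Let $\varepsilon$ be the supremum of the noise-free value of $\limsup|e(t)|$ over all targets satisfying (A1). Theorem 4 gives, for all small $D$,
$$\varepsilon^2+mDB\ge(1-o(1))\,mD\lambda^2/\pi .$$
Fix $\eta>0$ and choose $D$ so that $\lambda^2=(1+\eta)\pi(B+1)$. For large $B$ the inequality gives $\varepsilon^2\ge D$, that is, $\varepsilon\ge e^{-\lambda}$. This matches (13).

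Next suppose that the noise-free error is at most $C'(|e(0)|+M)e^{-\mu t}$ for all targets satisfying (A1), with $0<\mu\le1$. Apply (21) with $J=[T,2T]$ and $\lambda=\mu T$. The squared noise-free error on $J$ is $O(D)$. Hence the mean of $B(t)$ over $J$ is at least $(1-o(1))\mu^2T^2/\pi$.

**Theorem 5.** *Let $g=0$, and consider causal linear couplings and targets satisfying (A1).*

*(a) As $B\to\infty$, the smallest worst-case residual error at noise gain at most $B$ is $\exp[-(1+o(1))\sqrt{\pi\rho B}\,]$. The coupling (5) attains it.*

*(b) Uniform exponential convergence as in (17) requires a noise gain whose mean over $[T,2T]$ is at least of order $T^2$. The coupling (14) attains this order.*

## 5. Targeting in Lorenz and Sprott Oscillators

### 5.1. Polynomial Response Systems

Polynomial fields need not satisfy (A2), so a further step is required. Let $g$ be polynomial, let $r$ be bounded and satisfy (A1), and fix a bound on $|e(0)|$.

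Theorems 1 and 2 confine $y$ to a ball of radius $O(\ln\ell)$, with a constant independent of $L$. Here $\ell$ stands for $\ell_0$ in the case of Theorem 2. Compose $g$ with the projection onto a slightly larger ball. The resulting field has Lipschitz constant $O((\ln\ell)^{\deg g})=o(\sqrt\ell)$, so both theorems apply to it for large $\ell$. Its solution never leaves the ball, and therefore solves the original equation. Thus *Theorems 1 and 2 hold for polynomial responses on any bounded set of initial errors, once $\ell$ or $\ell_0$ is large enough.*

For quadratic $g$, the restriction on initial errors in the fixed-gain case can be removed, still without a model. Add the term $-|e|^2e$ to $U$ in (5). Then
$$\dot e=-\ell e-|e|^2e+w,\qquad w=\xi-c^Tv,\qquad |\Delta|\le L(|e|+|e|^2)$$
for some $L$. By (4) and Plancherel's theorem,
$$\int_0^te^{2\tau}|w|^2d\tau\le C_\ell|e(0)|^2+6\int_0^te^{2\tau}\big(M^2+L^2|e|^2+L^2|e|^4\big)\,d\tau ,$$
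where $C_\ell$ depends on $\ell$. Also
$$\frac{d}{dt}|e|^2\le-\ell|e|^2-2|e|^4+|w|^2/\ell .$$
Multiply by $e^{2t}$ and integrate. For $\ell\ge\max(4,3L^2)$ the terms in $|e|$ on the right are absorbed, leaving
$$|e(t)|^2\le C_\ell|e(0)|^2e^{-2t}+3M^2/\ell .$$
So $|e|\le1$ eventually if $\ell>3M^2$. Equation (7) now has the extra term $-e^{-\ell t}*(|e|^2e)$, and it gives
$$\limsup|e|\le CM\ell^4e^{-\rho\ell}+\big(2L\ell^{-1/2}+\ell^{-1}\big)\limsup|e| .$$
Hence *for large $\ell$ the residual bound of Theorem 1 holds from every initial state.*

### 5.2. Targeting Mixed Synchronization

Take the mismatched Lorenz [24] driver used in [4],
$$\dot x_1=11(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3 .$$
The response is the Lorenz system with $10$ in place of $11$, and the target is $r=\alpha x$. For example, $\alpha=\operatorname{diag}(0.5,-1,1)$ gives MS with attenuation.

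The function $Q=x_2^2+(x_3-28)^2$ satisfies $\dot Q+2Q<2\cdot29^2$. On the attractor, therefore, $|x_1|,|x_2|\le29$ and $|x_3|\le57$. For complex $x$ the maximum norm obeys $\|f(x)\|\le29\|x\|+\|x\|^2$. Comparison with $\dot R=29R+R^2$, $R(0)=57$, shows that orbits on the attractor are holomorphic and uniformly bounded on every strip of half-width less than $\frac1{29}\ln\frac{86}{57}$. So (A1) holds with $\rho=0.014$ for every polynomial target, and Sec. 5.1 applies without knowledge of the mismatch.

The scaling matrix may also vary in time, provided it is bounded and holomorphic on a slightly wider strip. For instance, $\alpha_{22}=\tanh(t-t_0)$ carries the second component from AS to CS. The error bounds hold throughout the transition, and $\dot\alpha$ is not needed.

### 5.3. Targeting Generalized Synchronization and a Fixed Point

The Sprott oscillator [25]
$$\dot x_1=x_1x_2-x_3,\qquad \dot x_2=x_1-x_2,\qquad \dot x_3=x_1+0.3x_3$$
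is also quadratic. Along any bounded orbit, (A1) holds for the linear targets $\alpha x$ and for the nonlinear target $(x_1^2,x_2^2,x_3)$ of [4]. By Sec. 5.1, the same coupling (14), with $\ell_0$ large, reaches each of them exponentially. For a constant target $d$ is constant, so the fixed-gain coupling (5) already gives exact convergence.

## 6. Conclusion

We have constructed a linear coupling for engineering synchronization and determined the best accuracy possible without a model. Compared with model-based designs [3–6] and with model-free designs [8–11], it has the following features.

(i) The coupling contains neither the vector fields, nor the mismatch, nor the derivative of the target.

(ii) At fixed gain, the residual error is smaller than every power of the inverse gain, with the optimal exponent $\sqrt{\pi\rho k}$.

(iii) Exact exponential convergence needs only a gain of order $t^2$, and no linear coupling achieves it uniformly with a smaller order of noise gain.

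(iv) In white noise, the worst-case mean square error is optimal among all causal couplings, including the constant.

The results have some limits. As in [4], every response equation is actuated. For polynomial responses, exact convergence is proved on arbitrary bounded sets of initial errors, and the noise bound (19) is proved only under (A2). The sharp constants require knowledge of $\rho$. The driver in Theorem 4 depends on $D$, so a model-based coupling may do better for one particular known driver. All estimates are asymptotic, and no simulations are reported. Reducing the filter order, and realizing the coupling in a circuit at moderate gain, remain to be studied.
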